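\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\LSI}{\operatorname{LSI}}
\newcommand{\HC}{\operatorname{HC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

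\title{A short proof of Gross' integration lemma\\ for non-primitive quantum Markov semigroups,\\ with no loss in the weak constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardet and Rouz\'e extended Gross' integration lemma to non-primitive quantum Markov semigroups (QMS). They showed that weak hypercontractivity (HC) for the amalgamated $\Lbb_p$ norms implies a weak logarithmic Sobolev inequality (LSI), and that the converse holds if the weak constant is increased by $\ln|I|$, where $|I|$ is the number of blocks of the decoherence-free algebra. We give a short proof of both implications which never looks for the optimizer in the definition of the norm. From LSI to HC, we carry one factorization along the semigroup and update it by H\"older's inequality. From HC to LSI, we test against one explicit operator and use the Lieb--Thirring inequality. The argument also removes the term $\ln|I|$, so that the constants are the same in both directions.
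\end{abstract}

\section{Introduction}

Hypercontractivity measures how quickly a Markov evolution smooths its initial data. Gross \cite{Gross} found that it can be read off the generator through a logarithmic Sobolev inequality. For primitive quantum Markov semigroups, this correspondence was established by Olkiewicz and Zegarlinski \cite{OZ} and applied to mixing times by Kastoryano and Temme \cite{KT}.

A non-primitive QMS acts unitarily on a subalgebra $\cN$ of observables, and no smoothing takes place there. The norms adapted to this situation are the amalgamated norms of Junge and Parcet \cite{JP}. Beigi and King \cite{BK} proved Gross' lemma for the completely bounded norm, where $\cN$ is a matrix factor and the reference state is maximally mixed. Bardet and Rouz\'e \cite[Theorems 2.3 and 4.1]{BR} treated every finite dimensional QMS with a faithful invariant state. A version for classical diffusions appears in \cite[Appendix B]{BJLRS}, and the same norms have recently been used to prove entropy contraction \cite{GW}.

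The amalgamated norm is an infimum over factorizations, and the proofs in \cite{BK,BR} rest on a study of the minimizer. They locate it for small times by means of a convexity theorem of Hiai, uniform second order estimates and Pinsker's inequality. They then show that it exists and is unique at all times, derive its Euler--Lagrange equation, and prove that the minimum is continuous in time. In \cite{BR} this takes two appendices, as well as an auxiliary functional which normalizes each block of $\cN$ separately. That functional is the source of the term $\ln|I|$, and the authors expected that some loss was unavoidable. We know of no shorter proof in the literature.

\paragraph{Informal presentation:}
To prove hypercontractivity, one needs a factorization $\cP_t(X)=AYA^*$, with $A\in\cN$, whose factors are small enough. It need not be the best one. Suppose that we have one at time $t$. Since the semigroup is multiplicative over $\cN$, for any positive definite $R\in\cN$ and any $\theta>0$ we have
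\[
\cP_{t+h}(X)=\big(\cP_h(A)R^{\theta/2}\big)\,\big(R^{-\theta/2}\cP_h(Y)R^{-\theta/2}\big)\,\big(\cP_h(A)R^{\theta/2}\big)^*\,.
\]
If $R$ is normalized, H\"older's inequality controls the outer factors at no cost. If $R$ is the conditional expectation of the density defined by $Y$, the LSI for $Y$ is exactly the first order bound needed on the middle factor. So we can always advance a little in time, and by compactness we reach every time. For the other implication, it is enough to bound the norm from below by an explicit function that is correct to first order at $t=0$.

\subsection*{Our contribution}
We prove the theorem of Bardet and Rouz\'e along these lines, and without the term $\ln|I|$ (Theorem \ref{main}). We use no result of \cite{BK,BR}, no property of the amalgamated norms beyond their definition, and no block decomposition of $\cN$. The analytic inputs are four standard facts about matrices, listed in Section \ref{sec22}. One endpoint needs a correction: the implication from HC to LSI is stated in \cite{BR} for $q\ge1$, but it is false at $q=1$. Remark \ref{endpoint} gives a counterexample and Corollary \ref{equiv} a valid replacement.

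Several ingredients come from earlier work. Differentiating along the curve $p(t)$ is Gross' idea. The weight $R$, which is the limit of the minimizers as $t\to0$, and the device of considering a last good time both appear in \cite{BK,BR}. Lemma \ref{positive} is the familiar $2\times2$ matrix argument (see \cite{Aud,DJKR,Wat}). Lemma \ref{lower} is in the spirit of the comparisons between sandwiched and Petz conditional R\'enyi entropies in \cite{TBH}. What we add is the multiplicative update of a non-optimal factorization, and the use of an explicit lower bound in place of the localization of the minimizer.

\subsection*{Layout of the paper}
Section \ref{sec2} contains the definitions and the statement of the theorem. In Section \ref{sec3} we prove two estimates on the amalgamated norms and compute two derivatives. Section \ref{sec4} completes the proof and draws two consequences.

\section{Preliminaries and statement of the main result}\label{sec2}

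\subsection{Quantum Markov semigroups and the decoherence-free algebra}\label{sec21}

Let $\cH$ be a Hilbert space of finite dimension $d_\cH$. We write $X>0$ if $X\in\cB(\cH)$ is positive definite. Throughout, $(\cP_t=\e^{t\cL})_{t\ge0}$ is a \emph{decohering QMS}: a semigroup of unital completely positive maps on $\cB(\cH)$ with a faithful invariant state $\sigma_0$. Unitality and positivity show that $X>0$ implies $\cP_t(X)>0$.

The \emph{decoherence-free algebra} $\cN$ is the intersection of the multiplicative domains of the maps $\cP_t$. Hence \cite{Choi}
\begin{equation}\label{module}
\cP_t(AXB)=\cP_t(A)\,\cP_t(X)\,\cP_t(B)\,,\qquad A,B\in\cN,\quad X\in\cB(\cH)\,.
\end{equation}
Each $\cP_t$ maps $\cN$ onto itself by a unitary conjugation, and there is a unique conditional expectation $E$ onto $\cN$ that preserves $\sigma_0$ (see \cite{CSU,Bar}). The reference state $\sigma$, denoted by $\sigma_{\Tr}$ in \cite{BR}, is defined by
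\[
\Tr[\sigma X]=d_\cH^{-1}\Tr\big[E[X]\big]\,,\qquad X\in\cB(\cH)\,.
\]
It is faithful, commutes with $\cN$, and is preserved by $E$ and by every $\cP_t$.\footnote{These facts are standard, and quick to check. Since $E$ preserves $\sigma_0\le\II$, we have $\sigma_0\le d_\cH\sigma$. The relations $E^2=E$ and $E[AXB]=AE[X]B$ show that $E$ preserves $\sigma$ and that $\Tr[\sigma AX]=\Tr[\sigma XA]$ for $A\in\cN$. By \eqref{module}, both $\Tr[\sigma_0\cP_t(A)E[\cP_t(X)]]$ and $\Tr[\sigma_0\cP_t(A)\cP_t(E[X])]$ equal $\Tr[\sigma_0AX]$ for all $A\in\cN$, so $E\cP_t=\cP_tE$. As $\cP_t$ preserves the trace on $\cN$, it preserves $\sigma$.}

For real $a$, put $\Gamma^a(X):=\sigma^{a/2}X\sigma^{a/2}$. To a faithful state $\rho$ we associate the positive definite operator
\[
R_\rho:=E[\Gamma^{-1}(\rho)]\in\cN\,.
\]
For $A\in\cN$ we have $\Tr[\sigma R_\rho A]=\Tr[\sigma\,\Gamma^{-1}(\rho)A]$, and $A$ commutes with $\sigma$. Therefore
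\begin{equation}\label{density}
\Tr[\sigma R_\rho A]=\Tr[\rho A]\quad\text{for all }A\in\cN\,,\qquad\text{and in particular}\qquad\Tr[\sigma R_\rho]=1\,.
\end{equation}

\subsection{Weighted $\Lbb_p$ norms, entropies and Dirichlet forms}\label{sec22}

For $1\le p\le\infty$, let $p'$ be the H\"older conjugate of $p$, let $\|\cdot\|_p$ be the Schatten norm, and set $\|X\|_{p,\sigma}:=\|\Gamma^{1/p}(X)\|_p$. Dots will denote time derivatives. We use the following standard facts.
\begin{itemize}
\item[(F1)] \emph{H\"older's inequality} for Schatten norms. Since $\sigma$ commutes with $\cN$, for $A,B\in\cN$ we have $\|A\|_{p,\sigma}=\Tr[\sigma|A|^p]^{1/p}$, and $\|AB\|_{p,\sigma}\le\|A\|_{p_1,\sigma}\|B\|_{p_2,\sigma}$ whenever $\frac1p=\frac1{p_1}+\frac1{p_2}$.
\item[(F2)] \emph{Contractivity}: $\|\cP_t(X)\|_{p,\sigma}\le\|X\|_{p,\sigma}$ for all $X$ and all $1\le p\le\infty$. This holds for any unital completely positive map preserving $\sigma$, by interpolation between $p=1$ and $p=\infty$ \cite{OZ,Bei}.
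\item[(F3)] \emph{The Lieb--Thirring inequality} \cite{LT}: $\Tr[(CDC)^m]\le\Tr[C^{2m}D^m]$ for $C,D\ge0$ and real $m\ge1$.
\item[(F4)] If $\left(\begin{smallmatrix}y_1&y\\y^*&y_2\end{smallmatrix}\right)\ge0$, then $y=y_1^{1/2}Ky_2^{1/2}$ for a contraction $K$ \cite[Section 1.3]{Bha}. By (F1), it follows that $\|y\|_p\le\|y_1\|_p^{1/2}\|y_2\|_p^{1/2}$.
\end{itemize}
Given $X>0$ and $1\le p<\infty$, write $x=\Gamma^{1/p}(X)$. Written out, the relative entropy and the Dirichlet form of \cite{BR} are
\begin{align}
\Ent_{p,\cN}(X)&:=\frac1p\Tr\Big[x^p\big(\ln x^p-\ln\sigma-\ln E[\Gamma^{-1}(x^p)]\big)\Big]\,,\label{ent}\\
\cE_{p,\cL}(X)&:=-\frac{p}{2(p-1)}\Tr\big[x^{p-1}\,\Gamma^{1/p}(\cL(X))\big]\,,\label{dir}
\end{align}
where $\cE_{1,\cL}$ is the limit of $\cE_{p,\cL}$ as $p\downarrow1$. Both are homogeneous of degree $p$ in $X$.

\subsection{DF-hypercontractivity and the log-Sobolev inequality}\label{sec23}

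For $1\le q\le p<\infty$ and $\frac1r=\frac1q-\frac1p$, the amalgamated norm is
\[
\|X\|_{(q,p),\cN}:=\inf\big\{\|A\|_{2r,\sigma}\,\|Y\|_{p,\sigma}\,\|B\|_{2r,\sigma}\ :\ X=AYB,\ A,B\in\cN,\ Y\in\cB(\cH)\big\}\,.
\]

\begin{definition}[\cite{BR}]
Let $q\ge1$, $c>0$ and $d\ge0$.
\begin{itemize}
\item[1)] $\LSI_{q,\cN}(c,d)$ holds if, for all $X>0$,
\[
\Ent_{q,\cN}(X)\le c\,\cE_{q,\cL}(X)+\frac{2d}{q}\,\|X\|_{q,\sigma}^q\,.
\]
\item[2)] $\HC_{q,\cN}(c,d)$ holds if, for all $X\in\cB(\cH)$, all $t\ge0$ and all $q\le p\le1+(q-1)\e^{2t/c}$,
\[
\|\cP_t(X)\|_{(q,p),\cN}\le\exp\Big\{2d\Big(\frac1q-\frac1p\Big)\Big\}\,\|X\|_{q,\sigma}\,.
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $(\cP_t)_{t\ge0}$ be a decohering QMS, and let $q\ge1$, $c>0$ and $d\ge0$.
\begin{itemize}
\item[(i)] If $q>1$ and $\HC_{q,\cN}(c,d)$ holds, then $\LSI_{q,\cN}(c,d)$ holds.
\item[(ii)] If $\LSI_{\tilde q,\cN}(c,d)$ holds for all $\tilde q\ge q$, then $\HC_{q,\cN}(c,d)$ holds.
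\end{itemize}
\end{theorem}

Part (ii) contains the conclusion $\HC_{q,\cN}(c,d+\ln|I|)$ of \cite{BR}, since $|I|\ge1$.

\begin{remark}\label{endpoint}
The condition $q>1$ in (i) is necessary. At $q=1$ the only admissible exponent is $p=1$, so $\HC_{1,\cN}(c,d)$ holds for every QMS and all $c,d$, by (F2). Now take $\cH=\mathbb{C}^2$, $\cL(X)=\frac12\Tr[X]\,\II-X$ and $X=\operatorname{diag}(\frac32,\frac12)$. Then $\Ent_{1,\cN}(X)>0$ and $\cE_{1,\cL}(X)$ is finite, so $\LSI_{1,\cN}(c,0)$ fails for small $c$.
\end{remark}

\section{The amalgamated norms}\label{sec3}

\subsection{Two elementary estimates}

The first lemma gives a lower bound on the norm, and serves for part (i).

\begin{lemma}\label{lower}
Let $1<q\le p<\infty$, let $\rho$ be a faithful state and let $R=R_\rho$. Then, for all $Z\in\cB(\cH)$,
\[
\big|\Tr[\rho^{1/p'}\,\Gamma^{1/p}(Z)]\big|\le\Tr\big[\sigma R^{q'/p'}\big]^{1/q'}\,\|Z\|_{(q,p),\cN}\,.
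\]
\end{lemma}

\begin{proof}
Put $m=p'$ and $C=\rho^{1/(2m)}$, and note that $\frac m{q'}+\frac mr=1$. For $A\in\cN$, we apply (F3), \eqref{density} and (F1) in turn:
\[
\|CA\|_{2m}^{2m}=\Tr[(CAA^*C)^m]\le\Tr[\rho\,(AA^*)^m]=\Tr[\sigma R\,(AA^*)^m]\le\|R\|_{q'/m,\sigma}\,\|A\|_{2r,\sigma}^{2m}\,.
\]
If $Z=AYB$ with $A,B\in\cN$, then $\Gamma^{1/p}(Z)=A\,\Gamma^{1/p}(Y)\,B$. By H\"older's inequality and the previous bound for $A$ and for $B^*$,
\[
\big|\Tr[C^2\,\Gamma^{1/p}(Z)]\big|\le\|CA\|_{2m}\,\|Y\|_{p,\sigma}\,\|BC\|_{2m}\le\|R\|_{q'/m,\sigma}^{1/m}\,\|A\|_{2r,\sigma}\|Y\|_{p,\sigma}\|B\|_{2r,\sigma}\,.
\]
Take the infimum over all factorizations.
\end{proof}

The second lemma reduces part (ii) to positive definite operators.

\begin{lemma}\label{positive}
Let $1\le q\le p<\infty$, $\frac1r=\frac1q-\frac1p$, $t\ge0$ and $M>0$. Assume that for every $X>0$ we can write $\cP_t(X)=AYA^*$ with $A\in\cN$, $\|A\|_{2r,\sigma}\le1$ and $\|Y\|_{p,\sigma}\le M\|X\|_{q,\sigma}$. Then $\|\cP_t(X)\|_{(q,p),\cN}\le M\|X\|_{q,\sigma}$ for every $X\in\cB(\cH)$.
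\end{lemma}

\begin{proof}
Let $X\in\cB(\cH)$, $x=\Gamma^{1/q}(X)$ and $\eps>0$. The operators $X_1=\Gamma^{-1/q}(|x^*|)+\eps\II$ and $X_2=\Gamma^{-1/q}(|x|)+\eps\II$ are positive definite, and $\|X_j\|_{q,\sigma}\le\|X\|_{q,\sigma}+\eps$. Write $\cP_t(X_j)=A_jY_jA_j^*$ as in the assumption. Each $A_j$ is invertible because $\cP_t(X_j)>0$, so we can define $Y$ by $\cP_t(X)=A_1YA_2^*$. Then
\[
\begin{pmatrix}|x^*|&x\\x^*&|x|\end{pmatrix}\ge0
\quad\Longrightarrow\quad
\begin{pmatrix}X_1&X\\X^*&X_2\end{pmatrix}\ge0
\quad\Longrightarrow\quad
\begin{pmatrix}Y_1&Y\\Y^*&Y_2\end{pmatrix}\ge0\,.
\]
The first inequality follows from the polar decomposition. For the last one, apply the completely positive map $\cP_t$ and conjugate by $\operatorname{diag}(A_1^{-1},A_2^{-1})$. Applying $\Gamma^{1/p}$ to each entry and using (F4), we obtain
\[
\|\cP_t(X)\|_{(q,p),\cN}\le\|Y\|_{p,\sigma}\le\|Y_1\|_{p,\sigma}^{1/2}\|Y_2\|_{p,\sigma}^{1/2}\le M\big(\|X\|_{q,\sigma}+\eps\big)\,.
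\]
Let $\eps\to0$.
\end{proof}

\subsection{Differentiation of two explicit bounds}

Given $c>0$ and $q>1$, set
\begin{equation}\label{curve}
p(t):=1+(q-1)\,\e^{2t/c}\,,\qquad s(t):=\frac1q-\frac1{p(t)}\,,\qquad\text{so that}\quad\dot s(0)=\frac{\dot p(0)}{q^2}=\frac{2(q-1)}{c\,q^2}>0\,.
\end{equation}
For $X>0$ with $\|X\|_{q,\sigma}=1$, let
\[
\delta_q(X):=q\,\big(\Ent_{q,\cN}(X)-c\,\cE_{q,\cL}(X)\big)\,.
\]
By homogeneity, $\LSI_{q,\cN}(c,d)$ says exactly that $\delta_q(X)\le2d$ for all such $X$.

\begin{lemma}\label{derivative}
Let $X>0$ with $\|X\|_{q,\sigma}=1$. Put $x=\Gamma^{1/q}(X)$, $\rho=x^q$ and $R=R_\rho$. With $p=p(t)$ and $s=s(t)$, define
\[
u(t):=\big\|R^{-s/2}\,\cP_t(X)\,R^{-s/2}\big\|_{p,\sigma}\,,\qquad
v(t):=\frac{\Tr\big[\rho^{1/p'}\,\Gamma^{1/p}(\cP_t(X))\big]}{\Tr\big[\sigma R^{q'/p'}\big]^{1/q'}}\,.
\]
Then $u(0)=v(0)=1$ and $\dot u(0)=\dot v(0)=\dot s(0)\,\delta_q(X)$.
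\end{lemma}

\begin{proof}
Let $x_t=\Gamma^{1/q}(\cP_t(X))$ and $\ell=\Tr[x^{q-1}\Gamma^{1/q}(\cL(X))]$. All powers below are taken of positive definite matrices, so $u$ and $v$ are smooth. By \eqref{ent}, \eqref{dir} and \eqref{curve},
\begin{equation}\label{target}
\dot s(0)\,\delta_q(X)=\dot s(0)\Tr\big[\rho\,(\ln\rho-\ln\sigma-\ln R)\big]+\ell\,.
\end{equation}
As $R$ and $\sigma$ commute, $u=\Tr[w^p]^{1/p}$, where $w=(\sigma R)^{-s/2}\,x_t\,(\sigma R)^{-s/2}$. We have
\[
\frac{d}{dt}\Tr[w^p]=\dot p\,\Tr[w^p\ln w]+p\,\Tr[w^{p-1}\dot w]\,.
\]
At $t=0$ we have $w=x$ and $\Tr[w^p]=1$, so the outer exponent $1/p$ contributes nothing to the derivative. Thus
\[
\dot u(0)=\frac{\dot p(0)}{q^2}\Tr[\rho\ln\rho]+\Tr[x^{q-1}\dot w(0)]=\dot s(0)\Tr[\rho\ln\rho]-\dot s(0)\Tr[\rho\ln(\sigma R)]+\ell\,,
\]
which is \eqref{target}.

Since $\frac1{p'}=\frac1{q'}+s$, the numerator of $v$ is $\Tr[x^{q-1}\rho^s\,\sigma^{-s/2}x_t\,\sigma^{-s/2}]$. At $t=0$ it has value $1$ and derivative $\dot s(0)\Tr[\rho(\ln\rho-\ln\sigma)]+\ell$. The denominator is $\Tr[\sigma R^{1+q's}]^{1/q'}$. By \eqref{density}, it has value $1$ and derivative $\dot s(0)\Tr[\sigma R\ln R]=\dot s(0)\Tr[\rho\ln R]$. The difference of the two derivatives is again \eqref{target}.
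\end{proof}

\begin{remark}
By Lemma \ref{lower} and the identity $\|R^{s/2}\|_{2/s,\sigma}=1$, we have $v(t)\le\|\cP_t(X)\|_{(q,p(t)),\cN}\le u(t)$ for $t\ge0$. So the right derivative of the norm at $t=0$ exists and equals $\dot s(0)\,\delta_q(X)$. This recovers the formula of \cite[Corollary 3.5]{BR}.
\end{remark}

\section{DF-hypercontractivity and the log-Sobolev inequality}\label{sec4}

\subsection{Proof of the equivalence}

We keep the notation \eqref{curve}, with the convention $2/s(0)=\infty$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $X>0$ with $\|X\|_{q,\sigma}=1$. Lemma \ref{lower} and $\HC_{q,\cN}(c,d)$ give
\[
v(t)\le\|\cP_t(X)\|_{(q,p(t)),\cN}\le\e^{2d\,s(t)}\,,\qquad t\ge0\,,
\]
and both ends equal $1$ at $t=0$. By Lemma \ref{derivative}, $\dot s(0)\,\delta_q(X)\le2d\,\dot s(0)$. Hence $\delta_q(X)\le2d$.
\end{proof}

For the converse, we construct the factorizations required by Lemma \ref{positive}.

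\begin{proposition}\label{transport}
Let $q>1$, and assume that $\LSI_{\tilde q,\cN}(c,d)$ holds for all $\tilde q\ge q$. Let $\kappa>2d$, and let $X>0$ with $\|X\|_{q,\sigma}=1$. Then for every $t\ge0$ there are $A\in\cN$ and $Y\in\cB(\cH)$ such that
\begin{equation}\label{good}
\cP_t(X)=AYA^*\,,\qquad\|A\|_{2/s(t),\sigma}\le1\,,\qquad\|Y\|_{p(t),\sigma}\le\e^{\kappa s(t)}\,.
\end{equation}
\end{proposition}

\begin{proof}
Call $t$ \emph{good} if such a pair $(A,Y)$ exists. The time $0$ is good, with $A=\II$ and $Y=X$.

\emph{The set of good times is closed.} Let $t_n\to t$ be good times, with pairs $(A_n,Y_n)$. These pairs are bounded, since $\|Z\|_\infty\le\|\sigma^{-1}\|_\infty\|Z\|_{a,\sigma}$ for all $Z$ and all $a\in[1,\infty]$. The norm $\|Z\|_{a,\sigma}$ is jointly continuous in $(1/a,Z)$, so any limit point of $(A_n,Y_n)$ satisfies \eqref{good} at time $t$.

\emph{If $t$ is good, so is $t+h$ for all small $h>0$.} Let $(A,Y)$ satisfy \eqref{good}. Since $\cP_t(X)>0$, the operator $A$ is invertible and $Y>0$. We apply Lemma \ref{derivative} with $p(t)$ in place of $q$ and $\hat Y=Y/\|Y\|_{p(t),\sigma}$ in place of $X$, and let $R$ and $u$ be as in that lemma. The two curves \eqref{curve} then become
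\[
h\mapsto p(t+h)\qquad\text{and}\qquad h\mapsto\theta(h):=s(t+h)-s(t)\,.
\]
By \eqref{module}, $\cP_{t+h}(X)=A_hY_hA_h^*$, where
\[
A_h:=\cP_h(A)\,R^{\theta(h)/2}\in\cN\,,\qquad Y_h:=R^{-\theta(h)/2}\,\cP_h(Y)\,R^{-\theta(h)/2}\,.
\]
For the outer factor, (F1), (F2) and \eqref{density} give
\[
\|A_h\|_{2/s(t+h),\sigma}\le\|\cP_h(A)\|_{2/s(t),\sigma}\,\|R^{\theta(h)/2}\|_{2/\theta(h),\sigma}\le\Tr[\sigma R]^{\theta(h)/2}=1\,.
\]
For the middle factor, $\LSI_{p(t),\cN}(c,d)$ gives $\dot u(0)=\dot\theta(0)\,\delta_{p(t)}(\hat Y)<\kappa\,\dot\theta(0)$. Hence $u(h)\le\e^{\kappa\theta(h)}$ for small $h>0$, and
\[
\|Y_h\|_{p(t+h),\sigma}=u(h)\,\|Y\|_{p(t),\sigma}\le\e^{\kappa\theta(h)}\,\e^{\kappa s(t)}=\e^{\kappa s(t+h)}\,.
\]
So $t+h$ is good.

Now fix $T\ge0$. By the first step there is a largest good time in $[0,T]$, and by the second step it equals $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
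For $q=1$ the claim follows from (F2), as noted in Remark \ref{endpoint}. Let $q>1$. Combining Proposition \ref{transport} with Lemma \ref{positive} and letting $\kappa\downarrow2d$, we find
\[
\|\cP_t(X)\|_{(q,p(t)),\cN}\le\e^{2d\,s(t)}\,\|X\|_{q,\sigma}\qquad\text{for all }t\ge0\text{ and }X\in\cB(\cH)\,.
\]
Given $q\le p\le p(t)$, choose $t_0\in[0,t]$ with $p(t_0)=p$. Applying this bound at time $t_0$ to $\cP_{t-t_0}(X)$, and then (F2), we get
\[
\|\cP_t(X)\|_{(q,p),\cN}\le\e^{2d(\frac1q-\frac1p)}\,\|\cP_{t-t_0}(X)\|_{q,\sigma}\le\e^{2d(\frac1q-\frac1p)}\,\|X\|_{q,\sigma}\,.\qedhere
\]
\end{proof}

\subsection{Two consequences}

Since the constants now match, the two families of inequalities are equivalent, including at the endpoint.

\begin{corollary}\label{equiv}
Let $q\ge1$. Then $\LSI_{\tilde q,\cN}(c,d)$ holds for all $\tilde q\ge q$ if and only if $\HC_{\tilde q,\cN}(c,d)$ holds for all $\tilde q\ge q$.
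\end{corollary}

\begin{proof}
Theorem \ref{main} gives everything except $\LSI_{1,\cN}(c,d)$ when $q=1$. For this, fix $X>0$ and let $\tilde q\downarrow1$ in $\LSI_{\tilde q,\cN}(c,d)$.
\end{proof}

Under a regularity assumption, one exponent is enough. For $X>0$, let $I_{2,p}(X):=\Gamma^{-1/2}\big(\Gamma^{1/p}(X)^{p/2}\big)$.

\begin{corollary}\label{regular}
Assume that for some $d_0\ge0$,
\begin{equation}\label{reg}
\cE_{2,\cL}(I_{2,p}(X))\le\frac p2\,\cE_{p,\cL}(X)+d_0\,\|X\|_{p,\sigma}^p\qquad\text{for all }p\ge2\text{ and }X>0\,.
\end{equation}
Then $\LSI_{2,\cN}(c,d)$ implies $\HC_{2,\cN}(c,d+c\,d_0)$. If $d_0=0$, then $\LSI_{2,\cN}(c,d)$ and $\HC_{2,\cN}(c,d)$ are equivalent.
\end{corollary}

\begin{proof}
By definition, $\Ent_{p,\cN}(X)=\frac2p\Ent_{2,\cN}(I_{2,p}(X))$ and $\|X\|_{p,\sigma}^p=\|I_{2,p}(X)\|_{2,\sigma}^2$. So $\LSI_{2,\cN}(c,d)$ and \eqref{reg} give $\LSI_{p,\cN}(c,d+c\,d_0)$ for all $p\ge2$, and Theorem \ref{main} applies.
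\end{proof}

By \cite{Bar}, condition \eqref{reg} holds with $d_0=0$ when $\cL$ is self-adjoint for the inner product $\Tr[\sigma X^*Y]$. For these semigroups, Gross' equivalence therefore takes the same form as for reversible Markov chains.

\section{Conclusion and open questions}

The number of blocks of the decoherence-free algebra plays no role in Gross' integration lemma. The term $\ln|I|$ can accordingly be deleted from the statements of \cite{BR} that inherit it from that lemma. The completely bounded version follows, as in \cite{BR}, by applying Theorem \ref{main} to $\mathrm{id}_k\otimes\cP_t$ for every $k$.

We used finite dimensionality to differentiate freely and to show that the set of good times is closed. It would be interesting to know whether the same update of factorizations works on general von Neumann algebras, where a study of minimizers appears harder still.

\end{document}
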